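\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,braket,fullpage}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\F}{\mathbb{F}}

\title{Set membership in optimal space\\ with non-adaptive quantum bit probes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the exact quantum bit-probe complexity of static set membership, up to an absolute constant factor. A set of at most $n$ elements from a universe of size $m$ is to be stored as a bit string so that membership can be decided without error using $t$ quantum probes. We show that for all $1\le n\le m/2$ and $t\ge1$, the minimum length of the string is
\[
\Theta\big(t\,n^{1-1/t}m^{1/t}\big)\ \text{ if } t\le\log(m/n),
\qquad
\Theta\big(n\log(m/n)\big)\ \text{ otherwise},
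\]
whether or not the probes may be adaptive. Thus the lower bound proved by Radhakrishnan, Sen and Venkatesh in 2000 is tight for all values of the parameters. For fixed $t$, the best previous schemes, due to Dhamapurkar, Garg, Paraashar and Radhakrishnan, exceeded it by a factor $(n\log(m/n))^{1-1/t}$ in the non-adaptive case and $(\log(m/n))^{1-1/t}$ in the adaptive case.

For $t$ up to about $\log(m/n)/\log\log(m/n)$, only one of our probes is quantum; it is known that with classical probes alone the bound cannot be attained. The main tool is a way to encode one bit in $c^4$ bits of memory so that one quantum probe decodes it exactly, even if any $c$ of these bits have been fixed beforehand to arbitrary values.
\end{abstract}

\section{Introduction}

In the static set membership problem, a set $S\subseteq[m]=\{1,\dots,m\}$ with $|S|\le n$ is stored as a string $b\in\{0,1\}^s$, and each question ``Is $x\in S$?'' must be answered with at most $t$ probes to $b$. The characteristic vector has $s=m$ and $t=1$. At the other extreme, $O(n\log(m/n))$ bits and $O(\log(m/n))$ probes suffice~\cite{Pagh}. (Logarithms are to base two.) The trade-off in between has been studied since the work of Buhrman, Miltersen, Radhakrishnan and Venkatesh~\cite{BMRV}.

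As in~\cite{DPR}, $s_A(m,n,t)$ and $s_N(m,n,t)$ denote the least space of a deterministic adaptive and non-adaptive scheme, and $s_{QA}(m,n,t)\le s_{QN}(m,n,t)$ are their quantum counterparts. A quantum probe is an application of the oracle $\mathcal O_b:\ket{i}\mapsto(-1)^{b_i}\ket{i}$, and every answer must be correct with probability one. A non-adaptive algorithm prepares $t$ address registers in a state that depends only on $x$, applies $\mathcal O_b$ to each, and measures. If one location $i_0$ is reserved to hold $0$, then a probe on $(\ket{i_0}+\ket{i})/\sqrt2$ reveals $b_i$. So classical probes are a special case of quantum probes.

Radhakrishnan, Sen and Venkatesh~\cite[Theorem~1]{RSV} proved that every such quantum scheme, adaptive or not, satisfies
\begin{equation}\label{eq:rsv}
\sum_{i=0}^{n}\binom{m}{i}\le\sum_{i=0}^{nt}\binom{s}{i}.
\end{equation}
For $t\le\log(m/n)$ this gives $s=\Omega(t\,n^{1-1/t}m^{1/t})$. Classical schemes do not attain this bound. We have $s_N(m,2,2)=m$~\cite{BMRV}, and Garg and Radhakrishnan~\cite{GR15} showed that for fixed $t\ge2$,
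\begin{equation}\label{eq:classical}
s_A(m,n,t)=\Omega\big(m^{1/(t-1)}\big)\qquad\text{when } n\ge\log m.
\end{equation}

Dhamapurkar, Pawar and Radhakrishnan~\cite{DPR} found that quantum probes help. They proved $s_{QA}(m,m^{1/8},2)=O(m^{7/8})$, matched the lower bound for $n=2$ and $t=2,3$, and suggested that the two-probe bound $\sqrt{mn}$ might be attainable in general. Recently, Dhamapurkar, Garg, Paraashar and Radhakrishnan~\cite{DGPR} proved
\begin{align*}
s_{QA}(m,n,t)&=O\big(n^{1-1/t}\,m^{1/t}\,(\log(m/n))^{1-1/t}\big),\\
s_{QN}(m,n,t)&=O\big(t\,n^{2(1-1/t)}\,m^{1/t}\,(\log(m/n))^{1-1/t}\big),
\end{align*}
and noted that the logarithms can be dropped when $n$ is constant. The first bound is within a logarithmic factor of the lower bound. The second is polynomially larger, and it saves nothing over the characteristic vector once $n\ge\sqrt m$. We close both gaps.

\begin{theorem}[Result 1]\label{thm:main}
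For all $1\le n\le m/2$ and $t\ge1$, both $s_{QA}(m,n,t)$ and $s_{QN}(m,n,t)$ are
\[
\begin{cases}
\Theta\big(t\,n^{1-1/t}m^{1/t}\big)&\text{if } t\le\log(m/n);\\[2pt]
\Theta\big(n\log(m/n)\big)&\text{if } t>\log(m/n).
\end{cases}
\]
The implied constants do not depend on $m$, $n$ or $t$.
\end{theorem}

In particular, $s_{QN}(m,n,2)=\Theta(\sqrt{mn})$, and adaptivity never saves more than a constant factor in space (see Figure~\ref{fig:table}). Inequality~\eqref{eq:rsv} also holds for algorithms that may wrongly reject a member with any probability less than one~\cite[Theorem~2]{RSV}. So Theorem~\ref{thm:main} determines the complexity in that model too.

\begin{figure}[t]
\centering
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|l|c|c|}
\hline
Probes & Previous upper bound~\cite{DGPR} & Theorem~\ref{thm:main}\\
\hline
$2$, adaptive & $O(\sqrt{mn\log\rho})$ & $\Theta(\sqrt{mn})$\\
$2$, non-adaptive & $O(n\sqrt{m\log\rho})$ & $\Theta(\sqrt{mn})$\\
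$t$, adaptive & $O(m^{1/t}(n\log\rho)^{1-1/t})$ & $\Theta(t\,m^{1/t}n^{1-1/t})$\\
$t$, non-adaptive & $O(t\,m^{1/t}(n^2\log\rho)^{1-1/t})$ & $\Theta(t\,m^{1/t}n^{1-1/t})$\\
\hline
\end{tabular}
\caption{Space used by exact quantum schemes, for $\rho=m/n$ and $t\le\log\rho$.}
\label{fig:table}
\end{figure}

Unless $t$ is close to $\log(m/n)$, a single quantum probe is enough.

\begin{theorem}[Result 2]\label{thm:one}
Let $t\ge2$ and $m/n\ge(32t)^{16t}$. There is a non-adaptive scheme that makes $t-1$ classical probes and one quantum probe, and uses
\[
\big(t+O(\log t)\big)\,n^{1-1/t}m^{1/t}
\]
bits. The quantum probe is a uniform superposition over $O(t^4)$ locations.
\end{theorem}

As $t$ grows, this is within a factor $e+o(1)$ of the lower bound. By~\eqref{eq:classical}, the one quantum probe cannot be replaced by a classical one, even if the scheme is allowed to be adaptive.

Both results rest on a scheme for the \emph{retrieval} problem. Here one bit is stored for each element of a set $R$, and the answer on elements outside $R$ does not matter. The query algorithm does not know $R$.

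\begin{theorem}[Result 3]\label{thm:retrieval}
Let $1\le n\le m/2$. There is an algorithm that, given $x\in[m]$, makes one quantum probe to a memory of $O(n\log^8(m/n))$ bits and has the following property. For every $R\subseteq[m]$ with $|R|\le n$ and every $y:R\to\{0,1\}$, some memory content makes the algorithm return $y(x)$ with probability one for all $x\in R$.
\end{theorem}

One classical probe needs $m$ bits for this task when $n\ge2$, because no two elements can share a location. A one-probe quantum solution with $O(n^2\log(m/n))$ bits is implicit in~\cite{DGPR}.

\paragraph{The method and its sources.}
Think of $t$ as fixed, and let $K=(m/n)^{1/t}$. The first $t-1$ probes go to a Bloom filter~\cite{Bloom} of $O(nK)$ bits, which rejects all but $O(nK)$ elements. The last probe retrieves the answer for these survivors. Taking the AND of a filter and a structure for its survivors is due, in this setting, to Garg and Radhakrishnan~\cite{GR15,GR17}. We also follow them in treating small and large sets of survivors separately in the union bound. The two-probe non-adaptive scheme of~\cite{DGPR} has the same form, with a Deutsch--Jozsa test~\cite{DJ} as its last probe.

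The difficulty is to spend only $O(1)$ bits per survivor. The sets of locations probed by different elements, which we call windows, must then overlap. Yet an exact probe needs its \emph{whole} window to lie in one of two orthogonal subspaces. In~\cite{DGPR} this is arranged by giving each survivor half of its window for its own use, and this costs the extra factor of $n$.

Our new ingredient is an encoding that absorbs whatever other elements have written. A window is an affine plane, it is painted with parallel stripes, and the stored bit is determined by the slope of the stripes. Stripes of different slopes give orthogonal states, so the slope can be found by Fourier sampling, as in~\cite{DJ,BV,Simon}. If a few points are already painted, almost every slope remains available. It is therefore enough to order the survivors so that each window meets the earlier ones in few points. Such an order is found by peeling, as in classical retrieval structures~\cite{MWHC,CKRT}.

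Like those of~\cite{GR15,DGPR}, our schemes use hash functions whose existence is shown by a probabilistic argument, so they are not explicit. The absolute constants are large, and we have not tried to reduce them.

\section{Quantum retrieval scheme}\label{sec:retrieval}

This section develops the retrieval scheme and proves Theorem~\ref{thm:retrieval}. Throughout, $c\ge16$ is a power of two, $\F$ is the field with $c^2$ elements, and
\[
k=|\F^2|=c^4 .
\]
Fix a partition $\F=\F_{(0)}\cup\F_{(1)}$ into two parts of size $c^2/2$. For $\alpha\in\F$ and $z=(z_1,z_2)\in\F^2$, let $\pi_\alpha(z)=z_2+\alpha z_1$. The level sets of $\pi_\alpha$ are the lines of slope $\alpha$.

\begin{definition}[Stripe pattern]
A \emph{stripe pattern of slope $\alpha$} is a function $P=\varphi\circ\pi_\alpha:\F^2\to\{0,1\}$, where $\varphi:\F\to\{0,1\}$ is balanced, that is, takes each value $c^2/2$ times. The pattern has \emph{value} $v\in\{0,1\}$ if $\alpha\in\F_{(v)}$. We write
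\[
\ket{P}=\frac1{\sqrt k}\sum_{z\in\F^2}(-1)^{P(z)}\ket{z}.
\]
\end{definition}

\begin{lemma}\label{lm:stripes}
\leavevmode
\begin{enumerate}
\item[(a)] There is a two-outcome measurement which, for every stripe pattern $P$, returns the value of $P$ with probability one when applied to $\ket{P}$.
\item[(b)] Let $Z\subseteq\F^2$ with $|Z|\le c$, and let $v\in\{0,1\}$. Every function $Z\to\{0,1\}$ extends to a stripe pattern of value $v$.
\end{enumerate}
\end{lemma}

We prove this lemma at the end of the section. The scheme below gives each element $r$ windows. Theorems~\ref{thm:one} and~\ref{thm:retrieval} use $r=1$; more windows are needed only when $t$ is close to $\log(m/n)$.

\begin{definition}[Quantum $(c,r,L)$-retrieval scheme]
The scheme is specified by functions $h_{j,z}:[m]\to[L]$, one for each $j\in[r]$ and $z\in\F^2$.
\begin{description}
\item[Window arrays:] There is an array $B_{j,z}$ of $L$ bits for each pair $(j,z)$.
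\item[Elements:] The $j$-th \emph{window} of $x\in[m]$ consists of the $k$ distinct locations $B_{j,z}[h_{j,z}(x)]$, $z\in\F^2$. We identify these locations with the points of $\F^2$.
\item[Query:] For each $j\in[r]$, probe the uniform superposition of the locations in the $j$-th window of $x$, and apply the measurement of Lemma~\ref{lm:stripes}(a). Return $1$ if more than $r/2$ of the outcomes are $1$, and $0$ otherwise. These $r$ probes are non-adaptive.
\item[Space:] The arrays occupy $rkL$ bits.
\end{description}
\end{definition}

If a window holds a stripe pattern $P$, then its probe produces the state $\ket P$, and the outcome is the value of $P$. If it holds anything else, the outcome may be random.

\begin{definition}[Stuck set]
Let $x\in X\subseteq[m]$. A window of $x$ is \emph{crowded in $X$} if more than $c$ of its locations lie in windows of other elements of $X$. A non-empty set $X$ is \emph{stuck} if each of its elements has at least $r/2$ windows that are crowded in $X$.
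\end{definition}

Stuck sets are the only obstacle to retrieval, and they are rare.

\begin{lemma}\label{lm:peel}
Suppose that no subset of $R\subseteq[m]$ is stuck. Then for every $y:R\to\{0,1\}$, the window arrays can be filled so that the query returns $y(x)$ with probability one for all $x\in R$.
\end{lemma}

\begin{lemma}\label{lm:stuck}
Choose all the values $h_{j,z}(x)$ independently and uniformly from $[L]$. A given set of size $u\ge1$ is stuck with probability at most $(ku/L)^{rcu/4}$.
\end{lemma}

Lemma~\ref{lm:stuck} is proved in Appendix~\ref{app:stuck}. We first show how the two lemmas give Theorem~\ref{thm:retrieval}.

\begin{proof}[Proof of Theorem~\ref{thm:retrieval}]
Let $c$ be the least power of two with $c/4\ge\log(m/n)+4$. Take $r=1$ and $L=2kn$, and choose the functions at random. For $1\le u\le n$, the expected number of stuck sets of size $u$ is at most
\[
\left[\frac{em}{u}\Big(\frac{u}{2n}\Big)^{c/4}\right]^u
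\le\Big[\frac{em}{n}\,2^{-c/4}\Big]^u\le4^{-u}.
\]
These terms sum to less than one. So for some choice of the functions no set of size at most $n$ is stuck, and Lemma~\ref{lm:peel} applies to every $R$ with $|R|\le n$. The space is $kL=2c^8n=O(n\log^8(m/n))$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lm:peel}]
We use induction on $|R|$; there is nothing to prove if $R$ is empty. Otherwise, since $R$ is not stuck, some $x\in R$ has more than $r/2$ windows that are not crowded in $R$. By induction, fill the arrays so that the query is correct on $R\setminus\{x\}$.

Take a window of $x$ that is not crowded. Let $Z$ be the set of its locations that lie in windows of elements of $R\setminus\{x\}$, so $|Z|\le c$. By Lemma~\ref{lm:stripes}(b), we can turn the window into a stripe pattern of value $y(x)$ without changing the bits in $Z$. Do this for every window of $x$ that is not crowded. Different windows of $x$ lie in different arrays, so these changes do not interfere with each other.

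No location probed by an element of $R\setminus\{x\}$ has changed, so the query is still correct on those elements. On input $x$, more than $r/2$ outcomes equal $y(x)$ with certainty. Hence the query returns $y(x)$, whatever the other outcomes are.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lm:stripes}]
(a) Let $P=\varphi\circ\pi_\alpha$ and $P'=\varphi'\circ\pi_{\alpha'}$ be stripe patterns with $\alpha\ne\alpha'$. The linear map $z\mapsto(\pi_\alpha(z),\pi_{\alpha'}(z))$ is a bijection of $\F^2$. Since $\varphi$ is balanced,
\[
\braket{P|P'}=\frac1k\Big(\sum_{a\in\F}(-1)^{\varphi(a)}\Big)\Big(\sum_{a'\in\F}(-1)^{\varphi'(a')}\Big)=0 .
\]
Thus the states of the patterns of value $1$ span a subspace orthogonal to the state of every pattern of value $0$. Measure whether the state lies in this subspace.

(b) Two distinct points $z,z'$ satisfy $\pi_\alpha(z)=\pi_\alpha(z')$ for at most one $\alpha$. There are at most $\binom c2<c^2/2=|\F_{(v)}|$ pairs of points in $Z$, so some $\alpha\in\F_{(v)}$ makes $\pi_\alpha$ injective on $Z$. The given function on $Z$ then prescribes $\varphi$, consistently, on at most $c$ elements of $\F$. As $c\le c^2/2$, the remaining values can be chosen to make $\varphi$ balanced.
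\end{proof}

The measurement in part (a) has a simple circuit. Identify the additive group $\F^2$ with $\{0,1\}^{\log k}$, apply a Hadamard gate to every qubit, and measure. A pattern of slope $\alpha$ is balanced and is invariant under translation by $\ker\pi_\alpha$. So the outcome is a non-zero vector in $(\ker\pi_\alpha)^\perp$. For different slopes these subspaces meet only in $0$, and hence the outcome determines $\alpha$.

\section{Quantum non-adaptive schemes for all $n$ and $t$}\label{sec:membership}

We now prove Theorems~\ref{thm:main} and~\ref{thm:one} by placing a filter in front of the retrieval scheme.

\begin{definition}[Filtered quantum scheme]
The scheme is specified by functions $g_1,\dots,g_f:[m]\to[W]$ and a $(c,r,L)$-retrieval scheme.
\begin{description}
\item[Filter arrays:] There are arrays $A_1,\dots,A_f$ of $W$ bits each.
\item[Window arrays:] These are the arrays $B_{j,z}$ of the retrieval scheme.
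\item[Query:] On input $x$, read $A_1[g_1(x)],\dots,A_f[g_f(x)]$ and, in parallel, run the retrieval query on $x$. Answer `Yes' if and only if all $f+1$ results are $1$. This takes $f$ classical and $r$ quantum probes, all non-adaptive.
\item[Space:] The scheme uses $fW+rkL+1$ bits, counting the reserved zero.
\end{description}
\end{definition}

\begin{definition}[Admissible scheme]
The set of \emph{survivors} of $T\subseteq[m]$ is
\[
R(T)=\{x\in[m]: g_i(x)\in g_i(T)\text{ for all } i\in[f]\}.
\]
A filtered scheme is \emph{admissible} if, for every $T$ of size $n$, no subset of $R(T)$ is stuck.
\end{definition}

\begin{lemma}\label{lm:correct}
An admissible scheme can store every set $S\subseteq[m]$ with $|S|\le n$ so that all queries are answered correctly with probability one.
\end{lemma}

The next lemma, proved in Appendix~\ref{app:exists}, supplies admissible schemes of the right size.

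\begin{lemma}\label{lm:exists}
Let $t\ge2$ and $K=(m/n)^{1/t}\ge2^{96}$. There is an admissible scheme with $f+r=t$ that uses $O(tnK)$ bits. If $K\ge(32t)^{16}$, there is one with $f=t-1$, $r=1$ and $c\le32t$ that uses $(t+O(\log t))\,nK$ bits. The implied constants are absolute.
\end{lemma}

Since $nK=n^{1-1/t}m^{1/t}$, Theorem~\ref{thm:one} follows at once from these two lemmas. Theorem~\ref{thm:main} needs only a short case analysis.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\rho=m/n\ge2$. We show that $s_{QN}$ obeys the upper bound and that $s_{QA}$ obeys the lower bound.

\emph{Upper bound.} Let $t_0=\lfloor(\log\rho)/96\rfloor$.
\begin{itemize}
\item If $t=1$ or $t_0\le1$, use the characteristic vector, which takes $m+1$ bits. For $t=1$ this is the claimed bound. For $t_0\le1$ we have $\rho<2^{192}$, so the space is $O(n)$, and both expressions in the theorem are at least $n$.
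\item If $2\le t\le t_0$, then $\rho^{1/t}\ge2^{96}$. Lemmas~\ref{lm:correct} and~\ref{lm:exists} give space $O(tn\rho^{1/t})$.
\item If $t>t_0\ge2$, use the scheme for $t_0$ probes. Since $2^{96}\le\rho^{1/t_0}<2^{144}$, its space is $O(t_0n)$. This is both $O(n\log\rho)$ and $O(tn\rho^{1/t})$.
\end{itemize}

\emph{Lower bound.} We recall how it follows from~\eqref{eq:rsv}. The left side of~\eqref{eq:rsv} is at least $\binom mn\ge\rho^n$, and the right side is at most $2^s$. So $s\ge n\log\rho$ for every $t$. If $t\le\log\rho$, it follows that $s\ge nt$, and then the right side is at most $(es/(nt))^{nt}$. This gives $s\ge tn\rho^{1/t}/e$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lm:correct}]
Choose a set $T\supseteq S$ of size exactly $n$. Set $A_i[w]=1$ if and only if $w\in g_i(T)$. Then all $f$ filter probes of $x$ return $1$ exactly when $x\in R(T)$. Note that $S\subseteq T\subseteq R(T)$.

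Let $y:R(T)\to\{0,1\}$ be the indicator function of $S$. No subset of $R(T)$ is stuck, so we can store $y$ in the window arrays by Lemma~\ref{lm:peel}. If $x\in R(T)$, the answer is $y(x)$, which is correct. If $x\notin R(T)$, then $x\notin S$ and some filter probe returns $0$. The answer is then `No', whatever the quantum probes return.
\end{proof}

\appendix

\section{Proof of Lemma~\ref{lm:stuck}}\label{app:stuck}

Fix $X\subseteq[m]$ with $|X|=u$, and consider the $urk$ triples $(x,j,z)\in X\times[r]\times\F^2$. Call a triple \emph{shared} if $h_{j,z}(x)=h_{j,z}(x')$ for some $x'\in X$ other than $x$. Call it a \emph{repeat} if this holds for some $x'\in X$ with $x'<x$.

If $X$ is stuck, then at least $u\cdot(r/2)\cdot c$ triples are shared. A location used by $d\ge2$ elements of $X$ accounts for $d$ shared triples and for $d-1\ge d/2$ repeats. So a stuck set has at least $q=rcu/4$ repeats. Note that $q$ is an integer.

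Reveal the values $h_{j,z}(x)$ one at a time, in increasing order of $x$. Whatever has been revealed so far, the next triple is a repeat with probability at most $u/L$. Hence any $q$ given triples are all repeats with probability at most $(u/L)^q$, and
\[
\Pr[X\text{ is stuck}]
\le\binom{urk}{q}\Big(\frac uL\Big)^{q}
\le\Big(\frac{4ek}{c}\cdot\frac uL\Big)^{q}
\le\Big(\frac{ku}{L}\Big)^{q}.
\]
The last step uses $c\ge16>4e$. \qed

\section{Proof of Lemma~\ref{lm:exists}}\label{app:exists}

Let $\ell=\log(2K)$. Since $K\ge2^{96}$ and $t\ge2$,
\begin{equation}\label{eq:basic}
\frac{\ell}{\sqrt K}\le K^{-1/3}
\qquad\text{and}\qquad
\binom mn\le(eK^t)^n\le2^{tn\ell}.
\end{equation}

\subsection{The parameters}

Let $c$ be the largest power of two that is at most $\min\{32t,K^{1/16}\}$. Then $c\ge64$ and $k^2=c^8\le\sqrt K$. Set
\[
r=\Big\lceil\frac{16t}{c}\Big\rceil,\qquad
f=t-r,\qquad
N=\Big\lceil\frac{nK}{k^2}\Big\rceil,\qquad
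L=2kN .
\]
We have $r\le\lceil t/4\rceil\le t/2$, so $f\ge t/2$. We also have
\begin{equation}\label{eq:params}
rc/4\ge4t,\qquad N\ge n\sqrt K,\qquad nK\le k^2N\le2nK .
\end{equation}
Finally, set
\[
\gamma=4+\frac{2t\ell}{\sqrt K}+8\log c+(r-1)\log K,
\qquad
W=\big\lceil2^{\gamma/f}nK\big\rceil .
\]

\subsection{The space}

By~\eqref{eq:params}, the scheme uses at most
\begin{equation}\label{eq:space}
f\big(2^{\gamma/f}nK+1\big)+4rnK+1
\end{equation}
bits. We claim that $(r-1)\log K\le28t$. This is trivial if $r=1$. If $r>1$, then $2c<32t$, so the maximality of $c$ gives $2c>K^{1/16}$. As $\log(2c)/c\le7/64$ for $c\ge64$,
\[
(r-1)\log K\le\frac{16t}{c}\cdot16\log(2c)\le28t .
\]
Using~\eqref{eq:basic}, we get $\gamma\le4+2t+8\log(32t)+28t=O(t)$. Since $f\ge t/2$, we have $2^{\gamma/f}=O(1)$, and~\eqref{eq:space} is $O(tnK)$.

Now suppose that $K\ge(32t)^{16}$. Then $16t<c\le32t$, so $r=1$ and $f=t-1$. Also $2t\ell/\sqrt K\le2tK^{-1/3}\le1$. Hence $\gamma=O(\log t)$ and $2^{\gamma/f}=1+O((\log t)/t)$. As $t\le K$, the bound~\eqref{eq:space} is $(t+O(\log t))\,nK$.

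\subsection{Every set has few survivors}

We show that $g_1,\dots,g_f$ can be chosen so that $|R(T)|\le N$ for every $T$ of size $n$. Choose all the values $g_i(x)$ independently and uniformly from $[W]$. Fix $T$, and condition on the values of the functions on $T$. The elements outside $T$ then fall in $R(T)$ independently, each with probability at most $p=(n/W)^f\le2^{-\gamma}K^{-f}$. By~\eqref{eq:params} and the definition of $\gamma$,
\[
mp\le nK\cdot K^{r-1}2^{-\gamma}
\le N\cdot c^8K^{r-1}2^{-\gamma}
=\frac{N}{16}\,2^{-2t\ell/\sqrt K}.
\]
If $|R(T)|>N$, then at least $v=N-n+1$ elements outside $T$ survive. Since $v\ge N/2\ge n\sqrt K/2$,
\[
\Pr\big[|R(T)|>N\big]
\le\binom mv p^v
\le\Big(\frac{emp}{v}\Big)^v
\le\Big(\frac12\cdot2^{-2t\ell/\sqrt K}\Big)^v
\le\frac12\cdot2^{-tn\ell}.
\]
By~\eqref{eq:basic} there are at most $2^{tn\ell}$ sets $T$. So, with probability at least $1/2$, every $T$ has at most $N$ survivors. Fix such functions $g_1,\dots,g_f$.

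\subsection{No set of survivors is stuck}

Call a non-empty set a \emph{candidate} if it is contained in $R(T)$ for some $T$ of size $n$. The family of candidates is now fixed, and each candidate has size at most $N$. Choose the functions $h_{j,z}$ at random. By Lemma~\ref{lm:stuck} and~\eqref{eq:params}, a candidate of size $u$ is stuck with probability at most
\[
\Big(\frac{u}{2N}\Big)^{rcu/4}\le\Big(\frac{u}{2N}\Big)^{4tu}.
\]
We count the candidates of size $u$ in two ways, depending on $u$.

\begin{description}
\item[Case $u\le n\ell$:] There are at most $\binom mu\le(em/u)^u$ candidates. Here $u/N\le K^{-1/3}$ by~\eqref{eq:basic} and~\eqref{eq:params}, and $m/N\le K^t$. Since $4t-1\ge3t$,
\[
\frac{em}{u}\Big(\frac{u}{2N}\Big)^{4t}
=e\,2^{-4t}\cdot\frac mN\Big(\frac uN\Big)^{4t-1}
\le e\,2^{-4t}\le\frac14 .
\]
\item[Case $n\ell<u\le N$:] A candidate is specified by a set $T$ and a subset of $R(T)$. So there are at most $2^{tn\ell}\binom Nu\le(2^teN/u)^u$ candidates, and
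\[
\frac{2^teN}{u}\Big(\frac{u}{2N}\Big)^{4t}
=e\,2^{-3t}\Big(\frac uN\Big)^{4t-1}
\le e\,2^{-3t}\le\frac14 .
\]
\end{description}

In both cases the expected number of stuck candidates of size $u$ is at most $4^{-u}$. The sum over $u\ge1$ is at most $1/3$. Hence for some choice of the functions $h_{j,z}$ no candidate is stuck, and the resulting scheme is admissible. \qed

\end{document}
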